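\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ra}{\longrightarrow}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Z}{{\mathbb Z}}
\begin{document}

\vspace*{2cm}
\begin{center}
{\bf POLAR PARTS AND THE KRICHEVER MAP \\
FOR ALGEBRAIC SURFACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\par\bigskip

The Krichever map encodes a pointed projective curve, together with a sheaf on it, by the Laurent expansions of the sections that are regular away from the point. It arose in the study of soliton equations \cite{K,SW}. An algebraic treatment is given in \cite{M}, and a version over an arbitrary base ring in \cite{BL}.

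A.~N.~Parshin \cite{P} (see also \cite{P2}) extended the map to surfaces, with values in subspaces of $k((z_1))((z_2))^{\oplus r}$. His main theorem \cite[theorem 3]{P} says that these subspaces have Fredholm graded pieces, that they compute the cohomology of the sheaf, and that they determine the geometric data. The proof starts from the theorem that the adelic complex computes coherent cohomology \cite{H} and shrinks that complex in five steps by approximation theorems. It then applies the Enriques--Severi--Zariski lemma to auxiliary divisors.

D.~V.~Osipov \cite{O} found a proof without adeles, valid in every dimension. He resolves the sheaf by iterated completions along the flag. These are usually not quasi-coherent, and their exactness and acyclicity require the Artin--Rees lemma, Mittag-Leffler arguments and a comparison with \v{C}ech cohomology. H.~Kurke, D.~V.~Osipov and A.~B.~Zheglov \cite{KOZ1} later factored the map through the punctured formal neighbourhood of the curve.

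Here we give a short proof that uses only the basic cohomology of quasi-coherent sheaves. It rests on two observations. First, the cohomology of Parshin's complex depends only on polar parts along the curve, and polar parts do not change under completion. So one can use a resolution in which nothing is completed, namely Grothendieck's Cousin complex of the flag (cf.\ \cite[ch.~IV]{RD}). Second, comparing leading coefficients shows that the subspace determines the sections on the affine part of the surface up to a finite-dimensional error, and the Cohen--Macaulay condition excludes such an error. Neither adeles nor duality are needed. The idea of resolving the sheaf along a single flag is Osipov's, and our lemma 2 is a form of \cite[proposition 3]{KOZ1}.

We keep the generality of \cite{P}: any field, any surface and any torsion free sheaf. In this generality the statement printed there needs corrections. They concern the index formula and the twist in its parts i) and iv), and a Cohen--Macaulay condition in its part ii), which we show to be necessary as well as sufficient. The result is theorem 2 in section 2, and remark 3 compares the two statements.

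\section{Polar Parts}

Curves and surfaces are integral schemes over a field $k$. Torsion free sheaves are coherent and of positive rank. We use the following standard facts.

\begin{enumerate}
\item[(A)] A quasi-coherent sheaf on a noetherian affine scheme is acyclic, and so is its direct image in a separated noetherian scheme. A noetherian scheme is affine if its reduction is. Cohomology on a noetherian space commutes with direct limits \cite[III.3.5, ex.~III.4.1, ex.~III.3.1, III.2.9]{Har}.
\item[(B)] If $\cH$ is coherent and $\cL$ is ample on a projective variety, then the spaces $H^i(\cH)$ are finite-dimensional, and $H^1(\cH\otimes\cL^{\otimes n})=0$ for $n\gg0$ \cite[III.5.2, III.5.3]{Har}.
\item[(C)] If moreover $\cH$ is torsion free of rank $r$, it embeds in $(\cL^{\otimes n})^{\oplus r}$ for $n\gg0$. (Take $r$ generically independent sections of $\cH^{\vee}\otimes\cL^{\otimes n}$.)
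\item[(D)] On a projective curve, $\chi(\cH\otimes\cL)=\chi(\cH)+r\deg\cL$ for $\cH$ coherent of rank $r$ and $\cL$ invertible (Riemann--Roch).
\end{enumerate}

We begin with the classical case of a curve, which is the model for what follows. Let $C$ be a projective curve with generic point $\xi$, let $P\in C$ be a smooth $k$-point, and let $\cG$ be a torsion free sheaf of rank $r$. A formal parameter $z$ and a basis of the completed stalk $\hat\cG_P$ give an embedding $\cG_\xi\subset k((z))^{\oplus r}$.

\begin{prop}
We have
\begin{equation}\label{dvr}
\cG_\xi+k[[z]]^{\oplus r}=k((z))^{\oplus r},\qquad
\cG_\xi\cap k[[z]]^{\oplus r}=\cG_P ,
\end{equation}
and the complex $\Gamma(C-P,\cG)\oplus k[[z]]^{\oplus r}\ra k((z))^{\oplus r}$ has cohomology $H^{\cdot}(C,\cG)$.
\end{prop}

{\sc Proof}. The stalk $\cG_P$ is free over a discrete valuation ring, so $\cG_\xi/\cG_P$ is unchanged by completion. This is (\ref{dvr}). If $i$ is the inclusion of the affine curve $C-P$, then
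$$0\ra\cG\ra i_*(\cG|_{C-P})\ra \cG_\xi/\cG_P\ra0,$$
with the last term placed at $P$, is an acyclic resolution. Take global sections. $\square$

\par\medskip
From now on $X$ is a projective surface with generic point $\eta$, and $C\subset X$ is a curve which is an ample Cartier divisor, for instance a hyperplane section. Thus $X-C$ is affine. Let $P\in C$ be a $k$-point smooth on $X$ and on $C$. Fix formal parameters $z_1,z_2$ at $P$ such that $z_2=0$ defines $C$. Let $\cF$ be a torsion free sheaf of rank $r$ on $X$, and let $e_P$ be a basis of $\hat\cF_P$. In particular $\cF$ is free near $P$. As in \cite{P} we put
$$
\begin{array}{lll}
K=k((z_1))((z_2)), &\quad& K_{02}=k[[z_1]]((z_2)),\\[2pt]
K_{12}=k((z_1))[[z_2]], && K(n)=z_2^nK_{12},
\end{array}
$$
and we write $V,V_{02},V_{12},V(n)$ for the sums of $r$ copies of these spaces. We give $V$ the $z_2$-adic topology, in which it is complete. The elements of $V(n)-V(n+1)$ are said to have order $n$. For a subspace $L\subset V$, taking the coefficient of $z_2^n$ gives an inclusion
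$$\gr_nL:=\frac{L\cap V(n)}{L\cap V(n+1)}\subset k((z_1))^{\oplus r}.$$

Expansion at $P$ embeds $k(X)$ in $K$ and $\cF_\eta$ in $V$. Let $t_x$ be a local equation of $C$ at a point $x\in C$, and put $t=t_P$. Then $t/z_2$ is a unit of $k[[z_1,z_2]]$, and an element of $\cO_P$ not divisible by $t$ is a unit of $K_{12}$. Using a basis of $\cF_P$ we conclude that
$$\cF_\eta\cap V(n)=t^n\cF_\xi,\qquad \cF_P[1/t]\subset V_{02}.$$

{\sc Definition 1}. Let $\cE=\bigcup_n\cF(nC)$ be the direct image in $X$ of $\cF|_{X-C}$. Its stalk at $x\in C$ is $\cE_x=\cF_x[1/t_x]\subset V$. We put
$$
A=A(\cF)=\Gamma(X-C,\cF),\qquad
W=W(\cF)=\bigcap_{x\in C-P}\overline{\cE_x},
$$
where the bar denotes closure in $V$. For $\cF=\cO_X$ and $e_P=1$ we denote these two spaces by $R$ and $B$.

\par\medskip
Each $\cE_x$ contains $A$ and is a module over $\cO_x[1/t_x]$, and multiplication is continuous. Therefore
\begin{equation}\label{mult}
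A\subset W\cap V_{02},\qquad B\cdot W\subset W .
\end{equation}

For $n\in\Z$ let $\cE^n$ be the kernel of the map from $\cE$ to the constant sheaf $\cF_\eta/t^n\cF_\xi$ on $C$. It is the quasi-coherent sheaf of sections of order at least $n$ along $C$. Clearly $\cE^n=\cE^0(-nC)$. We put
$$\cG^n=\cE^n/\cE^{n+1}=\cE^0(-nC)|_C.$$

\begin{lemma}
If $\cF|_C$ is torsion free, then $\cE^0=\cF$. In general $\cE^0$ is coherent, and $\cE^0/\cF$ has finite support in $C-P$. The sheaf $\cG^n$ is torsion free of rank $r$ on $C$, and
$$\chi(\cG^n)=\chi(\cF|_C)-rn\,C.C .$$
\end{lemma}

{\sc Proof}. If $\cF|_C$ is torsion free, then $\cF_x\cap t_x\cF_\xi=t_x\cF_x$ for all $x\in C$. Cancelling denominators one at a time gives $\cF_x[1/t_x]\cap\cF_\xi=\cF_x$, that is, $\cE^0=\cF$. This applies to locally free sheaves. In general, embed $\cF$ in a locally free sheaf by (C). Then $\cE^0$ lies in the same sheaf, so it is coherent. It agrees with $\cF$ outside $C$ and near $P$, whence the claim about the support.

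By construction $\cG^n$ embeds in the constant sheaf $t^n\cF_\xi/t^{n+1}\cF_\xi$, which is its generic stalk. So it is torsion free of rank $r$. Finally, $\chi(\cF|_C)=\chi(\cF)-\chi(\cF(-C))$, and this difference is the same for $\cE^0$ as for $\cF$, because $\cE^0/\cF$ has finite length. Thus $\chi(\cG^0)=\chi(\cF|_C)$, and (D) gives the formula. $\square$

\par\medskip
The parameter $z_1|_C$ and the basis $z_2^ne_P|_C$ embed $\cG^n_\xi$ in $k((z_1))^{\oplus r}$ as in proposition 1. Under this embedding
\begin{equation}\label{gr}
\gr_n\cF_\eta=\cG^n_\xi,\qquad \gr_n\cE_P=\cG^n_P .
\end{equation}

\begin{lemma}
For all $n\in\Z$,
$$W/(W\cap V(n))=\Gamma(C-P,\cE/\cE^n),\qquad \gr_nW=\Gamma(C-P,\cG^n).$$
\end{lemma}

{\sc Proof}. Put $W_n=\bigcap_{x\in C-P}(\cE_x+V(n))$, so that $W=\bigcap_nW_n$. The sheaf $\cE/\cE^n$ is the subsheaf of the constant sheaf $V/V(n)$ on $C$ with stalks $(\cE_x+V(n))/V(n)$. Hence $\Gamma(C-P,\cE/\cE^n)=W_n/V(n)$. Since $C-P$ is affine, $H^1(C-P,\cG^n)=0$, and the sequence
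$$0\ra\Gamma(C-P,\cG^n)\ra W_{n+1}/V(n+1)\ra W_n/V(n)\ra0$$
is exact. Starting from any $w_n\in W_n$, we can therefore choose $w_{m+1}\in W_{m+1}$ with $w_{m+1}-w_m\in V(m)$ for all $m\ge n$. The limit of this sequence lies in $w_m+V(m)\subset W_m$ for every $m\ge n$, and hence in $W$. So $W_n=W+V(n)$. This is the first equality, and the exact sequence now gives the second. $\square$

\begin{theorem}
The complex
\begin{equation}\label{cx}
A\oplus(W\cap V_{12})\oplus(V_{02}\cap V_{12})\ra W\oplus V_{02}\oplus V_{12}\ra V,
\end{equation}
with differentials $(a,b,c)\mapsto(a-b,\,c-a,\,b-c)$ and $(w,p,q)\mapsto w+p+q$, has cohomology $H^{\cdot}(X,\cE^0)$. In particular it computes $H^{\cdot}(X,\cF)$ if $\cF|_C$ is torsion free.
\end{theorem}

{\sc Proof}. {\bf Step I}. Let $i:X-P\ra X$ be the inclusion, and put $\cQ=i_*\big((\cE/\cE^0)|_{X-P}\big)$. Away from $P$ this sheaf is $\cE/\cE^0$. Its stalk at $P$ is $\cF_\eta/\cF_\xi$, because the punctured neighbourhoods of $P$ in $C$ are all the nonempty open subsets of $C-P$. So we have an exact sequence
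\begin{equation}\label{res}
0\ra\cE^0\ra\cE\ra\cQ\ra\cF_\eta/(\cE_P+\cF_\xi)\ra0,
\end{equation}
whose last term is a skyscraper sheaf at $P$.

The sheaf $\cE$ is a direct image from the affine surface $X-C$. The sheaf $\cQ$ is the union, over $n>0$, of the direct images of $\cE^{-n}/\cE^0$ from the thickened curves $nC-P$, which are affine. By (A), the sequence (\ref{res}) is an acyclic resolution of $\cE^0$.

{\bf Step II}. We claim that the natural map
$$\cF_\eta/(\cE_P+\cF_\xi)\ra V/(V_{02}+V_{12})$$
is bijective. By (\ref{dvr}) and (\ref{gr}) we have $V(n)\subset\cF_\eta+V_{02}+V(n+1)$. Applying this finitely many times to a given element, we get surjectivity.

Now let $s\in\cF_\eta\cap(V_{02}+V_{12})$ have order $n<0$. Its leading coefficient lies in $\cG^n_\xi\cap k[[z_1]]^{\oplus r}=\gr_n\cE_P$. So we can raise the order of $s$ by subtracting an element of $\cE_P\subset V_{02}$. After finitely many steps we reach $\cF_\eta\cap V_{12}=\cF_\xi$. This proves injectivity.

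{\bf Step III}. Take global sections of the resolution (\ref{res}). By lemma 2 and step II, the groups $H^{\cdot}(X,\cE^0)$ are the cohomology of
$$A\ra W/(W\cap V_{12})\ra V/(V_{02}+V_{12}).$$
The complex (\ref{cx}) maps onto this one through the first summand in each degree. The kernel is
$$(W\cap V_{12})\oplus(V_{02}\cap V_{12})\ra(W\cap V_{12})\oplus V_{02}\oplus V_{12}\ra V_{02}+V_{12}.$$
Here the first arrow is injective and the second is surjective. If $w+p+q=0$ in the middle term, then $p\in V_{12}$, and $(w,p,q)$ is the image of $(b,c)=(-w,p)$. So the kernel is exact. $\square$

\par\medskip
It remains to express $A$ in terms of $W$. By a {\em finite extension} of $\cF$ we mean a coherent sheaf $\cH$ with $\cF\subset\cH\subset\cF_\eta$ and $\cH/\cF$ of finite length. Recall that the stalk of $\cF$ at a closed point has depth 1 or 2, and that $\cF$ is {\em Cohen--Macaulay} if the depth is always 2. A locally free sheaf on a Cohen--Macaulay surface has this property.

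\begin{lemma}
Let $x\in X$ be a closed point. A finite extension $\cH$ with $\cH_x\ne\cF_x$ exists if and only if $\cF_x$ has depth $1$.
\end{lemma}

{\sc Proof}. Such an extension exists if and only if some $s\in\cF_\eta-\cF_x$ satisfies ${\mathfrak m}_xs\subset\cF_x$. Fix $0\ne a\in{\mathfrak m}_x$. The condition on $s$ says that $as$ lies in $\cF_x$ and represents a nonzero element of $\cF_x/a\cF_x$ killed by ${\mathfrak m}_x$. Such an element exists if and only if $\cF_x/a\cF_x$ has depth 0. $\square$

\begin{prop}
The sheaf $\cF$ has a largest finite extension $\cF^+$, and
$$W(\cF^+)=W,\qquad A(\cF^+)=W\cap V_{02},\qquad \cF^+=\cE^0\ \mbox{near}\ C.$$
We have $\cF^+=\cF$ if and only if $\cF$ is Cohen--Macaulay.
\end{prop}

{\sc Proof}. Put $M=W\cap V_{02}$.

{\sc Step 1}. We show that $M/A$ is finite-dimensional. By lemma 2 and (\ref{dvr}),
$$\gr_nM\subset\Gamma(C-P,\cG^n)\cap k[[z_1]]^{\oplus r}=H^0(C,\cG^n).$$
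For $n\gg0$ the sheaf $\cG^n$ embeds in a sum of line bundles of negative degree, by (C) applied to $\cG^0$. Together with (B), this gives an $N>0$ such that
$$H^0(C,\cG^n)=0\ \mbox{ for }n>N,\qquad H^1(X,\cE^{n+1})=0\ \mbox{ for }n<-N .$$
By the first condition, $M\cap V(-N)$ is finite-dimensional. By the second, the subspace $\Gamma(X,\cE^n)$ of $A$ maps onto $H^0(C,\cG^n)$ for $n<-N$. So if an element of $M$ has order less than $-N$, we can raise its order by subtracting an element of $A$. Hence $M=A+(M\cap V(-N))$.

{\sc Step 2}. By (\ref{mult}), $M$ is a module over the ring $R\subset B\cap K_{02}$. As $R$ is infinite-dimensional, some nonzero $f\in R$ kills $M/A$. Thus $M\subset f^{-1}A\subset\cF_\eta$. So $M$ defines a torsion free sheaf on $X-C=\operatorname{Spec}R$, which agrees with $\cF$ outside a finite set $Z$ of closed points. Glue it to $\cE^0|_{X-Z}$. By lemma 1 the result is a finite extension $\cF^+$ of $\cF$. It equals $\cE^0$ near $C$, and $A(\cF^+)=M$.

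{\sc Step 3}. Let $\cH$ be any finite extension of $\cF$. By lemma 3 we have $\cH_P=\cF_P$, so $\cH$ inherits $e_P$. For $x\in C$ a power of $t_x$ kills $\cH_x/\cF_x$, so $\cH_x[1/t_x]=\cE_x$. Hence $W(\cH)=W$, and $A(\cH)\subset M$ by (\ref{mult}). Also $\cH_x\subset\cE_x\cap\cF_\xi=\cE^0_x$ for $x\in C$. Thus $\cH\subset\cF^+$. The last assertion now follows from lemma 3. $\square$

\par\medskip
{\sc Remark 1}. The sheaf $\cF^+$ is the usual Cohen--Macaulay hull of $\cF$. For the role of Cohen--Macaulay surfaces and sheaves in this subject see \cite{KOZ2,KZ}. For a vector bundle on a Cohen--Macaulay surface, the equality $W\cap V_{02}=A$ is proposition 2 of \cite{P}. It is a form of Grothendieck's Lefschetz condition, which compares formal and algebraic sections \cite{SGA}.

\par\medskip
{\sc Remark 2}. Our $W$ is the space $B_C(\cF)$ of \cite{P}, so the map defined below is Parshin's map. The proofs do not use this fact, but we check it.

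The space $B_C(\cF)$ consists of the $v\in\hat\cF_\xi[1/t]=\overline{\cF_\eta}$ whose formal expansion at each closed point $x\in C-P$ has poles only along $C$, that is, lies in $\hat\cF_x[1/t_x]$. Fix $x$. We may replace $\cF$ by $\cE^0$, and multiply $v$ by a power of $t_x$ so that $v\in\hat\cF_\xi$. Since $\hat\cF_x/t_x\hat\cF_x=\hat\cG^0_x$ embeds in $\hat\cG^0_x\otimes k(C)$, the condition at $x$ becomes $v\in\hat\cF_x$.

If it holds, the residue of $v$ modulo $t_x$ lies in $\cG^0_\xi\cap\hat\cG^0_x=\cG^0_x$. Subtracting a lift, dividing by $t_x$ and repeating, we get $v=\sum_{n\ge0}t_x^ns_n$ with $s_n\in\cF_x$. Conversely, every such series converges in $\hat\cF_x$. These series are exactly the elements of $\overline{\cE_x}\cap V(0)$.

\par\medskip
{\sc Example} (cf.\ \cite{P}). Let $X={\bf P}_2$, $C=(x_0=0)$, $P=(0:0:1)$, $z_1=x_1/x_2$ and $z_2=x_0/x_2$. The chart $x_1\ne0$ has coordinate ring $k[z_1^{-1},z_2/z_1]$, and $C-P$ is defined in it by $z_2/z_1=0$. By lemma 2,
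$$\gr_nB=z_1^{-n}k[z_1^{-1}].$$
Hence the map $\gr_nB\oplus k[[z_1]]\ra k((z_1))$ has index $1-n$. For $\cO_X^{\oplus r}$ the index is $r(1-n)$. If ${\mathcal J}$ is the ideal sheaf of a $k$-point outside $C$, then $W({\mathcal J})=B$, although $H^0(X,{\mathcal J})=0$ and $H^0(X,\cO_X)=k$.

\section{Main Theorem}

The reconstruction of the data rests on the familiar description of a projective variety by affine charts.

\begin{lemma}
Among the data $(X,C,P,(z_1,z_2),\cF,e_P)$ with $\cF|_C$ torsion free, each is determined up to isomorphism by the subspaces $R\subset K$ and $A\subset V$.
\end{lemma}

{\sc Proof}. By lemma 1,
$$R_n:=R\cap K(-n)=\Gamma(X,\cO_X(nC)),\qquad A_n:=A\cap V(-n)=\Gamma(X,\cF(nC)).$$
Let a second set of data, marked by primes, have the same $R$ and $A$. Choose $d$ such that $dC$ and $dC'$ are very ample. For $0\ne f\in R_d$ let $X_f$ be the locus where $f$, as a section of $\cO_X(dC)$, does not vanish. These affine open sets cover $X$. A section over $X_f$ extends to $X$ after multiplication by a power of $f$ \cite[II.5.14]{Har}, so
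$$\Gamma(X_f,\cO_X)=\bigcup_{n\ge0}f^{-n}R_{nd}\subset K,\qquad
\Gamma(X_f,\cF)=\bigcup_{n\ge0}f^{-n}A_{nd}\subset V .$$
The set $X_f\cap X_g$ is obtained from $X_f$ by inverting $g/f$, and the gluing maps are induced by the identity of $K$ and $V$. The same description holds for $X'$. We obtain an isomorphism $(X,\cF)\cong(X',\cF')$ compatible with the embeddings in $K$ and $V$.

It takes $C$, the zero scheme of the section $1\in R_1$, to $C'$. The two resulting morphisms $\operatorname{Spec}k[[z_1,z_2]]\ra X'$ agree at the generic point. They coincide, because the source is integral and $X'$ is separated. Hence $P$ goes to $P'$. The induced maps of completed stalks are continuous, and they are the identity on dense subsets of $k[[z_1,z_2]]$ and $k[[z_1,z_2]]^{\oplus r}$. So they respect $z_1$, $z_2$ and $e_P$. $\square$

\par\medskip
{\sc Definition 2}. Let $\cM_1$ be the set of data $(C,P,z,\cG,e)$ as in proposition 1, where $e$ is the basis of $\hat\cG_P$. The Krichever map $\Phi_1$ sends these data to the pair
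$$\Gamma(C-P,\cO_C)\subset k((z)),\qquad\Gamma(C-P,\cG)\subset k((z))^{\oplus r}.$$

{\sc Definition 3}. Let $\cM_2$ be the set of data $m=(X,C,P,(z_1,z_2),\cF,e_P)$ considered in section 1:
$$
\begin{array}{lll}
X && \mbox{a projective surface over }k\\
C\subset X && \mbox{a curve which is an ample Cartier divisor}\\
P\in C && \mbox{a $k$-point, smooth on $X$ and on $C$}\\
z_1,z_2 && \mbox{formal parameters at $P$, with $z_2=0$ defining $C$}\\
\cF && \mbox{a torsion free sheaf of rank $r$ on $X$}\\
e_P && \mbox{a basis of }\hat\cF_P .
\end{array}
$$

\begin{theorem}
The canonical map
$$\Phi_2:\cM_2\ra\{\mbox{pairs of subspaces of $K$ and $V$}\},\qquad m\mapsto(B,W),$$
given by definition 1 has the following properties.
\begin{enumerate}
\item[i)] For every $n\in\Z$ the complexes
$$\gr_nB\oplus\gr_nK_{02}\ra\gr_nK,\qquad \gr_nW\oplus\gr_nV_{02}\ra\gr_nV$$
are Fredholm. Their indices are $\chi(C,\cO_C)-n\,C.C$ and $\chi(C,\cF|_C)-rn\,C.C$.

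\item[ii)] The complexes
$$(B\cap K_{02})\oplus(B\cap K_{12})\oplus(K_{02}\cap K_{12})\ra B\oplus K_{02}\oplus K_{12}\ra K,$$
$$(W\cap V_{02})\oplus(W\cap V_{12})\oplus(V_{02}\cap V_{12})\ra W\oplus V_{02}\oplus V_{12}\ra V$$
have cohomology $H^{\cdot}(X,\cO_X^+)$ and $H^{\cdot}(X,\cF^+)$. The first computes $H^{\cdot}(X,\cO_X)$ if and only if $X$ is Cohen--Macaulay. The second computes $H^{\cdot}(X,\cF)$ if and only if $\cF$ is Cohen--Macaulay.

\item[iii)] $B\cdot B\subset B$ and $B\cdot W\subset W$.

\item[iv)] For every $n\in\Z$,
$$\Phi_1\big(C,P,z_1|_C,\cF^+(-nC)|_C,z_2^ne_P|_C\big)=(\gr_0B,\gr_nW).$$
Here $\cF^+$ can be replaced by $\cF$ whenever the result lies in $\cM_1$, that is, whenever $\cF|_C$ is torsion free. The case $\cF=\cO_X$ describes $\gr_nB$.

\item[v)] Let the surfaces in $m,m'\in\cM_2$ be Cohen--Macaulay, and let the sheaves be locally free or, more generally, Cohen--Macaulay. If $\Phi_2(m)=\Phi_2(m')$, then $m\cong m'$.
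\end{enumerate}
\end{theorem}

{\sc Proof}. Property iii) is (\ref{mult}), applied to $\cO_X$ and to $\cF$.

By proposition 2 we have $\cG^n=\cF^+(-nC)|_C$, and by lemma 1 this is $\cF(-nC)|_C$ when $\cF|_C$ is torsion free. So iv) is the second equality of lemma 2.

By the same equality and proposition 1, the second complex in i) has cohomology $H^{\cdot}(C,\cG^n)$. It is therefore Fredholm, and lemma 1 gives its index. The first complex is the case $\cF=\cO_X$.

For ii), apply theorem 1 to $\cF^+$, whose restriction $\cG^0$ to $C$ is torsion free. By proposition 2 the complex (\ref{cx}) for $\cF^+$ is the second complex in ii), which thus has cohomology $H^{\cdot}(X,\cF^+)$. If $\cF$ is Cohen--Macaulay, then $\cF^+=\cF$. Otherwise $\cF^+/\cF$ is a nonzero sheaf of finite length, so $\chi(\cF^+)>\chi(\cF)$ and the cohomology differs from that of $\cF$. Again the first complex is the case $\cF=\cO_X$.

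In the situation of v), proposition 2 gives $R=B\cap K_{02}$ and $A=W\cap V_{02}$, and $\cF|_C=\cG^0$ is torsion free. The same holds for $m'$, and lemma 4 finishes the proof. $\square$

\par\medskip
{\sc Remark 3}. Theorem 2 corrects the printed statement of \cite[theorem 3]{P} in three places. By remark 2 the map is the same, and the example of section 1 shows that each correction is forced.

\begin{enumerate}
\item[a)] Both indices are printed there with the term $+n\,C.C$, and the twist in iv) as $\cF(nC)$. In the example the index is $r(1-n)$. The correct sign already appears in \cite[remark 3]{OZ}.
\item[b)] The first member of the pair in iv) is printed as $\gr_nB$. It has to be the ring $\gr_0B$. In the example, $\gr_nB$ is not a subring of $k((z_1))$ containing 1 for any $n\ne0$.
\item[c)] Part ii) is printed with $H^{\cdot}(X,\cO_X)$ and $H^{\cdot}(X,\cF)$ and without a Cohen--Macaulay hypothesis. The sheaves ${\mathcal J}$ and $\cO_X$ of the example have the same complex and different cohomology. Theorem 2 proves the printed assertion in every case in which it is true, and computes the cohomology in the remaining cases. In \cite{O} the map is considered for vector bundles on Cohen--Macaulay varieties, where the issue does not arise.
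\end{enumerate}

\end{document}
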